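\documentclass[12pt]{article}

\usepackage{times}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\DISJ}{\mathrm{DISJ}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\iu}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Multiparty disjointness is hard, by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that $k$-party disjointness on a universe
of size $n$ has randomized number-on-the-forehead communication complexity at
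least $\frac{1}{50}(n/4^k)^{1/3}$. For every $k\ge 2$ this implies the bound
$\Omega(n^{1/(k+1)}/2^{2^k})$ of Lee and Shraibman. The proof uses the
Cauchy--Schwarz inequality to bound the generating function of the intersection
size at complex points, and then applies the maximum modulus principle once.
It needs no approximate degree, duality, Fourier expansion, or reduction from
another communication problem.
\end{abstract}

\section{Introduction}

In the number-on-the-forehead model of Chandra, Furst, and Lipton \cite{CFL83},
an input has $k$ parts $x_1,\ldots,x_k$, and player $i$ sees every part but
$x_i$. The players take turns writing bits on a common blackboard until the
value of a given function can be read from it. Lower bounds in this model have
consequences for circuits and for proof systems, and they are hard to prove
because the views of the players overlap so much.

A central example is disjointness. Here the $x_i$ are subsets of an $n$-element
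universe, and the players must decide whether their common intersection is
empty. A common element is a short certificate of intersection, and this
prevents the discrepancy method from giving more than a logarithmic bound. For
three or more players, logarithmic bounds \cite{Tes03,BPSW06} were all that was
known until Lee and Shraibman \cite{LS09} proved that randomized protocols need
$\Omega(n^{1/(k+1)}/2^{2^k})$ bits. A similar result was found at the same time
by Chattopadhyay and Ada \cite{CA08}.

We give a simpler proof of this theorem. It yields the stronger bound
$\frac1{50}(n/4^k)^{1/3}$ for all $n\ge1$ and $k\ge2$
(Theorem~\ref{thm:main}). Apart from elementary inequalities, the only result it
uses without proof is the maximum modulus principle.

\subsection{Related work}

The proofs in \cite{LS09,CA08} begin with the theorem of Nisan and Szegedy
\cite{NS94} on the approximate degree of $\OR$. They obtain a dual polynomial by
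linear programming duality, turn it into a pattern tensor, bound the discrepancy
of that tensor through its Fourier expansion, and embed the resulting problem in
disjointness. This route also gives bounds for outer functions other than $\OR$,
which we do not consider. Beame and Huynh \cite{BH12} improved the dependence on
$k$.

Sherstov proved a bound of $\Omega((n/4^k)^{1/4})$ \cite{She12}, and later one
of $\Omega(\sqrt n/(k2^k))$ \cite{She14}. Rao and Yehudayoff \cite{RY15}
simplified the proof of the second bound, and showed that deterministic
protocols need $\Omega(n/4^k)$ bits. Our bound improves on the first of
Sherstov's, and for fixed $k$ it is weaker than the second.

The simplest earlier proofs we know for the randomized case are those of
\cite{She12,RY15}. Both first bound, by a Cauchy--Schwarz induction, the
correlation of a cylinder intersection with an XOR of small disjointness
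instances drawn from a special distribution. They then assemble small instances
into one large input, use the correlation bound to approximate an averaged
acceptance probability by a polynomial of low degree, and finish with a degree
lower bound that rests on Markov's inequality for polynomials. We also have one
Cauchy--Schwarz induction, but it runs on the original input and reduces to a
calculation on a single coordinate. The remaining stages are replaced by
Lemmas~\ref{lem:real} and~\ref{lem:max}, each of which takes a few lines.

Several ideas in the proof are borrowed. The induction follows that of Babai,
Nisan, and Szegedy \cite{BNS92} for generalized inner product, and versions for
complex-valued functions appear, for example, in \cite{VW08}. Running the
induction under a non-product measure, with parameters that may differ from one
part of the input to another, is an idea of Sherstov \cite{She12}. Averaging the
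acceptance probability over inputs with a given intersection size goes back to
Razborov \cite{Raz03}. Lemma~\ref{lem:max} is classical, being Hadamard's
three-lines theorem after a change of variable. Borwein, Erd\'elyi, and K\'os
\cite{BEK99} use arguments of this kind to prove square-root bounds for
polynomials with restricted coefficients. What we believe to be new is the
estimate of Lemma~\ref{lem:main} for small complex weights, and its combination
with the maximum principle.

\subsection{Overview of techniques}

To a protocol we attach an entire function $F$. For real $z\ge0$, the value
$F(z)$ is roughly the probability that the protocol answers ``disjoint'' on a
random input whose intersection size is Poisson with mean $z$. A protocol that
never errs has $F(z)=e^{-z}$. For a protocol with error $1/4$ and cost $c$ we
show three things:
\begin{enumerate}
\item $|F|\le1$ on $[0,\infty)$, because probabilities are at most one.
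\item $F(-1)>e^{1/5}$, because the error is small.
\item $|F(z)|\le 2^c\exp(2\cdot4^k|z|^2/n)$ for all complex $z$, because the
cost is $c$.
\end{enumerate}
By the maximum principle, the first two properties force $|F|$ to reach
$\exp(\Omega(t))$ in a disc of radius $O(t^2)$, for every $t\ge1$. The third
property then gives $c\ge\Omega(t)-O(4^kt^4/n)$, and we take $t$ to be a small
multiple of $(n/4^k)^{1/3}$.

\section{Preliminaries and notation}

An input is a tuple $x=(x_1,\ldots,x_k)\in(\bits^n)^k$, and its intersection is
\[
I(x)=\{j\in\{1,\ldots,n\}: x_{1j}=\cdots=x_{kj}=1\}.
\]
The function $\DISJ_{k,n}$ equals $1$ if $I(x)=\emptyset$ and $0$ otherwise.
Protocols may use public coins, and their output is determined by the coins and
the blackboard. We write $R_{1/4}(\DISJ_{k,n})$ for the least worst-case number
of bits written by a protocol that errs with probability at most $1/4$ on each
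input.

For $a\in\C^n$, the \emph{weight} of an input is $W_a(x)=\prod_{j\in I(x)}a_j$.
We use the notation $I$ and $W_a$ for any number of players. Empty products and
$0^0$ equal $1$. Throughout, $K=2^k-1$. At each coordinate, exactly $K$ of the
$2^k$ bit patterns keep that coordinate out of the intersection, so
\begin{equation}\label{eq:total}
\sum_x W_a(x)=\prod_{j=1}^n(2^k-1+a_j).
\end{equation}
For the same reason, exactly $\binom ns K^{n-s}$ inputs have $|I(x)|=s$.

The maximum modulus principle will be used in the following form: if the modulus
of an entire function has a local maximum, then the function is constant.

\section{The method}

\subsection{Cylinder intersections}

We need one standard property of protocols \cite{BNS92}.

\begin{definition}[Cylinder intersection]
A $k$-party cylinder intersection is a product $\chi=\chi_1\cdots\chi_k$ of
functions $\chi_i:(\bits^n)^k\to\bits$, where $\chi_i$ does not depend on $x_i$.
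\end{definition}

\begin{fact}\label{fact:cyl}
Let $p(x)$ be the probability that a protocol of cost $c$ outputs $1$ on $x$.
Then $p$ is an average of sums of at most $2^c$ cylinder intersections.
\end{fact}

\begin{proof}
Fix the coins. There are at most $2^c$ transcripts. An input produces a given
transcript exactly when, for each $i$, every bit that the transcript attributes
to player $i$ is the bit he would write after the preceding ones. The condition
on player $i$ does not involve $x_i$, so the indicator of the transcript is a
cylinder intersection. Sum over the transcripts with output $1$ and average over
the coins.
\end{proof}

\subsection{The generating function of a protocol}

Let $p$ be as above, and let $p_s$ be the average of $p(x)$ over the inputs with
$|I(x)|=s$. The \emph{generating function} of the protocol is the entire
function
\begin{equation}\label{eq:F}
F(z)=\frac{e^{-z}}{K^n}\sum_x p(x)\Bigl(\frac{Kz}{n}\Bigr)^{|I(x)|}
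=e^{-z}\sum_{s=0}^n p_s\binom ns\Bigl(\frac zn\Bigr)^s .
\end{equation}

\begin{lemma}\label{lem:real}
If the protocol computes $\DISJ_{k,n}$ with error at most $1/4$, then $|F|\le1$
on $[0,\infty)$ and $F(-1)>e^{1/5}$.
\end{lemma}

\begin{proof}
We have $0\le p_s\le1$ and $\binom ns n^{-s}\le1/s!$, which gives the first
claim. Moreover, $p_0\ge3/4$ and $p_s\le1/4$ for $s\ge1$. Dropping the
nonnegative terms with $s=2,4,\ldots$ gives
\[
F(-1)\ge e\Bigl(\frac34-\frac14\sum_{s\text{ odd}}\frac1{s!}\Bigr)
=\frac{e\,(3-\sinh1)}{4}>1.23>e^{1/5}. \qedhere
\]
\end{proof}

\subsection{Employing the maximum principle}

The next lemma shows that an entire function with these two properties must grow
quickly.

\begin{lemma}\label{lem:max}
Let $F$ be an entire function with $|F|\le1$ on $[0,\infty)$, and let $t\ge1$
and $D\ge0$. If $|F(z)|\le e^D$ whenever $|z|\le\frac52t^2$, then
$|F(-1)|\le e^{D/t}$.
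\end{lemma}

\begin{proof}
Consider the entire function
\[
G(\zeta)=e^{\iu D\zeta}\,F\Bigl(\frac{\sin^2\zeta}{\sinh^2(1/t)}\Bigr)
\]
on the strip $0\le\im\zeta\le1$. When $\im\zeta=0$, the function $F$ is
evaluated on $[0,\infty)$, so $|G(\zeta)|\le1$. When $\im\zeta=1$, we have
$|\sin\zeta|^2\le\cosh^2 1<\frac52$. Since $\sinh(1/t)\ge1/t$, this gives
$|G(\zeta)|\le e^{-D}e^D=1$.

As $|G|$ has period $\pi$, it attains a maximum on the strip. By the maximum
modulus principle this maximum is attained on the boundary, and so is at most
$1$. Finally, $\sin(\iu/t)=\iu\sinh(1/t)$, and therefore
$e^{-D/t}|F(-1)|=|G(\iu/t)|\le1$.
\end{proof}

\section{Bounding the weight of a cylinder intersection}

It remains to show that the generating function of a cheap protocol grows
slowly. If all $a_j$ are positive, the weight of any set of inputs is at most
the total weight \eqref{eq:total}. For complex $a_j$ the sum \eqref{eq:total}
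involves cancellation, and a subset can weigh far more than the whole. We show
that for cylinder intersections the excess in each factor is only quadratic in
$|a_j|$.

For $a\in\C$ define
\[
h(a)=|a|\,(|a|-\re a),\qquad m_k(a)=(2^k-1)(1+h(a))+\re a .
\]
Then $0\le h(a)\le2|a|^2$, the function $h$ vanishes on $[0,\infty)$, and
$h(a/w)=h(\bar a/w)=h(a)/w^2$ for real $w>0$. For the particular choice
$w=(1+|a|)/2$ we have $|1+a|^2=4w^2-2(|a|-\re a)$, and hence
\begin{equation}\label{eq:one}
w+\frac{|1+a|^2}{4w}
=1+|a|-\frac{|a|-\re a}{1+|a|}
=1+\re a+\frac{h(a)}{1+|a|}\le m_1(a).
\end{equation}
In particular, $m_k(a)\ge m_1(a)>0$ for all $k\ge1$.

\begin{lemma}\label{lem:main}
For every $k\ge1$, every $k$-party cylinder intersection $\chi$, and every
$a\in\C^n$,
\[
\Bigl|\sum_x\chi(x)W_a(x)\Bigr|\le\prod_{j=1}^n m_k(a_j).
\]
\end{lemma}

\begin{proof}
Let $S$ denote the left side, and put $w_j=(1+|a_j|)/2\ge1/2$. We use induction
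on $k$ and the inequality $\sqrt{AB}\le A+B/4$ for $A,B\ge0$.

If $k=1$ then $\chi$ is constant, so $S\le\prod_j|1+a_j|$ by \eqref{eq:total}.
By \eqref{eq:one}, each factor satisfies
$|1+a_j|\le w_j+|1+a_j|^2/(4w_j)\le m_1(a_j)$.

Now let $k\ge2$ and $L=2^{k-1}-1$. Write $x=(y,u)$ with
$y=(x_1,\ldots,x_{k-1})$ and $u=x_k$, and let $\psi=\chi_1\cdots\chi_{k-1}$. The
remaining factor $\chi_k$ depends only on $y$ and takes values in $\bits$. The
Cauchy--Schwarz inequality with the positive weights $W_w(y)$ therefore gives
\begin{equation}\label{eq:cs}
S^2\le\Bigl(\sum_y W_w(y)\Bigr)
\Bigl(\sum_y\frac1{W_w(y)}\Bigl|\sum_u\psi(y,u)W_a(y,u)\Bigr|^2\Bigr).
\end{equation}
By \eqref{eq:total} for $k-1$ players, the first factor equals $\prod_jA_j$,
where $A_j=L+w_j$. Since $W_a(y,u)=\prod_{j\in I(y)}a_j^{u_j}$, expanding the
square shows that the second factor equals
\[
\sum_{u,v\in\bits^n}\ \sum_y\psi(y,u)\psi(y,v)
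\prod_{j\in I(y)}\frac{a_j^{u_j}\,\bar a_j^{v_j}}{w_j}.
\]
For fixed $u$ and $v$, the function $y\mapsto\psi(y,u)\psi(y,v)$ is a
$(k-1)$-party cylinder intersection, with factors $\chi_i(y,u)\chi_i(y,v)$. The
induction hypothesis thus bounds the second factor of \eqref{eq:cs} by
\[
\sum_{u,v\in\bits^n}\ \prod_{j=1}^n
m_{k-1}\Bigl(\frac{a_j^{u_j}\,\bar a_j^{v_j}}{w_j}\Bigr)=\prod_{j=1}^nB_j,
\]
where
\begin{align*}
B_j&=m_{k-1}\Bigl(\frac1{w_j}\Bigr)+m_{k-1}\Bigl(\frac{a_j}{w_j}\Bigr)
+m_{k-1}\Bigl(\frac{\bar a_j}{w_j}\Bigr)
+m_{k-1}\Bigl(\frac{|a_j|^2}{w_j}\Bigr)\\
&=4L+\frac{2L\,h(a_j)}{w_j^2}+\frac{|1+a_j|^2}{w_j}.
\end{align*}
So $S\le\prod_j\sqrt{A_jB_j}$. Using $w_j\ge1/2$ and \eqref{eq:one}, we conclude
with
\begin{align*}
\sqrt{A_jB_j}\le A_j+\frac{B_j}4
&\le 2L(1+h(a_j))+w_j+\frac{|1+a_j|^2}{4w_j}\\
&\le 2L(1+h(a_j))+m_1(a_j)=m_k(a_j). \qedhere
\end{align*}
\end{proof}

\begin{remark}
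The weight $W_w(y)$ is the average of $|W_a(y,u)|$ over $u$. This is the choice
that makes \eqref{eq:cs} an equality when $\chi=1$ and the $a_j$ are positive.
For $a_j=-1$ it gives $w_j=1$, and \eqref{eq:cs} becomes the unweighted step of
\cite{BNS92}.
\end{remark}

\begin{corollary}\label{cor:growth}
The generating function of a protocol of cost $c$ satisfies, for all $z\in\C$,
\[
|F(z)|\le2^c\exp(2K^2|z|^2/n).
\]
\end{corollary}

\begin{proof}
Put $b=Kz/n$, so that
\[
0<\frac{m_k(b)}K=1+h(b)+\frac{\re z}n\le\exp\Bigl(2|b|^2+\frac{\re z}n\Bigr).
\]
Apply Fact~\ref{fact:cyl} and Lemma~\ref{lem:main}, with every $a_j$ equal to
$b$, to the first sum in \eqref{eq:F}. This gives
\[
|F(z)|\le 2^c\,e^{-\re z}\Bigl(\frac{m_k(b)}K\Bigr)^n
\le2^c\exp(2n|b|^2). \qedhere
\]
\end{proof}

\subsection{Example: deterministic protocols}

A deterministic protocol for disjointness has $F(z)=e^{-z}$. Taking
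$z=-n/(4K^2)$ in Corollary~\ref{cor:growth} gives $2^c\ge\exp(n/(8K^2))$, which
is the $\Omega(n/4^k)$ bound of Rao and Yehudayoff \cite{RY15}. When the
protocol may err we no longer know where $F$ is large, and Lemma~\ref{lem:max}
takes the place of this evaluation.

\section{Applications}

\subsection{The randomized lower bound for disjointness}

\begin{theorem}\label{thm:main}
For all $n\ge1$ and $k\ge2$,
\[
R_{1/4}(\DISJ_{k,n})\ \ge\ \frac1{50}\Bigl(\frac n{4^k}\Bigr)^{1/3}
\ \ge\ \frac1{50}\cdot\frac{n^{1/(k+1)}}{2^{2^k}} .
\]
\end{theorem}

\begin{proof}
The second inequality holds because $1/3\ge1/(k+1)$ and $2k/3\le2^k$. For the
first, take a protocol with cost $c$, error at most $1/4$, and generating
function $F$. Let $t=\frac15(n/K^2)^{1/3}$. As $K^2\le4^k$, it is enough to show
that $c\ge t/10$. Disjointness is not constant, so $c\ge1$, and we may assume
$t\ge1$.

If $|z|\le\frac52t^2$, then $2K^2|z|^2/n\le\frac{25}2K^2t^4/n=t/10$, and so
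$|F(z)|\le e^{c+t/10}$ by Corollary~\ref{cor:growth}. Lemmas~\ref{lem:real}
and~\ref{lem:max}, with $D=c+t/10$, now give
\[
e^{1/5}<F(-1)\le e^{c/t+1/10}.
\]
Hence $c>t/10$.
\end{proof}

\begin{remark}
The complement of disjointness has nondeterministic complexity $O(\log n)$. For
fixed $\epsilon>0$, Theorem~\ref{thm:main} therefore separates nondeterministic
from randomized communication exponentially for up to
$(\frac12-\epsilon)\log_2n$ players, as the bound of \cite{She12} also does.
\end{remark}

\subsection{Proof systems}

The system $\Th(d)$ refutes a CNF formula by deriving $0\ge1$ from its clauses.
Its lines are polynomial inequalities of degree at most $d$, and each derived
line must follow, over Boolean assignments, from two earlier ones. For constant
$k$, the reduction of Beame, Pitassi, and Segerlind \cite{BPS07} turns a bound
$R_{1/4}(\DISJ_{k,n})=n^{\Omega(1)}$ into unsatisfiable formulas on $N$
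variables whose tree-like $\Th(k-1)$ refutations have size
$\exp(N^{\Omega(1)})$. This is how Lee and Shraibman obtain their lower bounds
for proof systems, including tree-like Lov\'asz--Schrijver proofs.
Theorem~\ref{thm:main} supplies the communication bound that the reduction
needs.

\begin{thebibliography}{BPSW06}

\bibitem[BEK99]{BEK99}
P.~Borwein, T.~Erd\'elyi, and G.~K\'os.
Littlewood-type problems on $[0,1]$.
\emph{Proceedings of the London Mathematical Society}, 79(1), 1999.

\bibitem[BH12]{BH12}
P.~Beame and T.~Huynh.
Multiparty communication complexity and threshold circuit size of
$\mathrm{AC}^0$.
\emph{SIAM Journal on Computing}, 41(3), 2012.

\bibitem[BNS92]{BNS92}
L.~Babai, N.~Nisan, and M.~Szegedy.
Multiparty protocols, pseudorandom generators for logspace, and time-space
trade-offs.
\emph{Journal of Computer and System Sciences}, 45(2), 1992.

\bibitem[BPS07]{BPS07}
P.~Beame, T.~Pitassi, and N.~Segerlind.
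Lower bounds for Lov\'asz--Schrijver systems and beyond follow from multiparty
communication complexity.
\emph{SIAM Journal on Computing}, 37(3), 2007.

\bibitem[BPSW06]{BPSW06}
P.~Beame, T.~Pitassi, N.~Segerlind, and A.~Wigderson.
A strong direct product theorem for corruption and the multiparty communication
complexity of disjointness.
\emph{Computational Complexity}, 15(4), 2006.

\bibitem[CA08]{CA08}
A.~Chattopadhyay and A.~Ada.
Multiparty communication complexity of disjointness.
ECCC TR08-002 and arXiv:0801.3624, 2008.

\bibitem[CFL83]{CFL83}
A.~Chandra, M.~Furst, and R.~Lipton.
Multi-party protocols.
In \emph{Proceedings of the 15th ACM Symposium on Theory of Computing}, 1983.

\bibitem[LS09]{LS09}
T.~Lee and A.~Shraibman.
Disjointness is hard in the multiparty number-on-the-forehead model.
\emph{Computational Complexity}, 18(2), 2009. arXiv:0712.4279.

\bibitem[NS94]{NS94}
N.~Nisan and M.~Szegedy.
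On the degree of Boolean functions as real polynomials.
\emph{Computational Complexity}, 4(4), 1994.

\bibitem[Raz03]{Raz03}
A.~Razborov.
Quantum communication complexity of symmetric predicates.
\emph{Izvestiya: Mathematics}, 67(1), 2003.

\bibitem[RY15]{RY15}
A.~Rao and A.~Yehudayoff.
Simplified lower bounds on the multiparty communication complexity of
disjointness.
In \emph{30th Conference on Computational Complexity}, LIPIcs 33, pages 88--101,
2015.

\bibitem[She12]{She12}
A.~Sherstov.
The multiparty communication complexity of set disjointness.
In \emph{Proceedings of the 44th ACM Symposium on Theory of Computing}, 2012.
ECCC TR11-145.

\bibitem[She14]{She14}
A.~Sherstov.
Communication lower bounds using directional derivatives.
\emph{Journal of the ACM}, 61(6), 2014. ECCC TR13-005.

\bibitem[Tes03]{Tes03}
P.~Tesson.
\emph{Computational complexity questions related to finite monoids and
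semigroups}.
PhD thesis, McGill University, 2003.

\bibitem[VW08]{VW08}
E.~Viola and A.~Wigderson.
Norms, XOR lemmas, and lower bounds for polynomials and protocols.
\emph{Theory of Computing}, 4, 2008.

\end{thebibliography}

\end{document}
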